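\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\sE}{\mathcal E}
\newcommand{\sH}{\mathcal H}
\newcommand{\sN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Leech equation with two delays is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Leech equation, Toeplitz corona problem, Nehari problem, time-delay systems, convolution operators, undecidability}

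\begin{abstract}
For rational matrix data the Leech equation $GX=K$, $\|X\|_\infty\le1$, reduces to a finite dimensional problem. We show that this does not extend to time-delay systems: no algorithm decides solvability when $G$ and $K$ are rational in $s$, $e^{-s}$ and $e^{-\sqrt2 s}$. The same is true for the Toeplitz corona problem, the Nehari problem, and contractivity of a retarded system on a finite horizon. These results follow from the undecidability of positivity for convolution operators on an interval with a piecewise polynomial matrix kernel.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}\label{intro}

Let $H^\infty_{m\times p}$ be the space of bounded analytic $m\times p$ matrix functions on the open right half plane $\BC_+$. Given $G\in H^\infty_{m\times p}$ and $K\in H^\infty_{m\times q}$, the Leech equation asks for $X\in H^\infty_{p\times q}$ with
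\begin{equation}\label{Leech}
G(s)X(s)=K(s)\quad(s\in\BC_+),\qquad \|X\|_\infty\le1.
\end{equation}
Leech's theorem \cite{Le} (see also \cite{BT}), transferred from the disc to $\BC_+$, says that a solution exists if and only if the kernel
\begin{equation}\label{kernel}
\frac{G(s)G(w)^*-K(s)K(w)^*}{s+\overline w}\qquad(s,w\in\BC_+)
\end{equation}
is positive. This means that its values on every finite set of points form a positive semidefinite block matrix.

The criterion consists of infinitely many conditions. For rational data it can be made finite. Trent \cite{Tr} showed that a solvable rational problem has a rational solution, and ter Horst \cite{tH} constructed one whose McMillan degree is at most that of $[\,G\ \ K\,]$. Because of this bound, Tarski's decision method settles solvability for rational data with algebraic coefficients. Frazho, ter Horst and Kaashoek gave state space formulas \cite{FHK1}, and a test for strict positivity based on a Riccati equation \cite{FHK2}.

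From the standpoint of systems theory, the next class to consider consists of the transfer functions of systems with delays. Finite tests, in terms of determinants or Riccati equations, are known when the delays enter in a special way. Examples are a scalar inner function combined with rational weights \cite{FTZ,FOT}, and delays confined to the input and output channels of a rational plant \cite{MM}. Beyond such cases there are operator theoretic criteria for almost periodic data \cite{BKRS}, and sufficient conditions that can be checked numerically \cite{Pe}. We prove that a general finite test does not exist.

A \emph{two-delay function} is a matrix $H^\infty$-function whose entries are rational functions of $s$, $e^{-s}$ and $e^{-\sqrt2 s}$ with coefficients in $\BQ(\sqrt2)$. Such a function is specified by finitely many integers. Recall that a set of positive integers is \emph{recursively enumerable} if an algorithm can list its elements, and that membership in some of these sets is undecidable. Our main result is the following.

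\begin{thm}\label{T:main}
Let $\sE$ be a recursively enumerable set of positive integers. There exist two-delay functions $G_0,G_1,G_2$ and $K_0,K_1,K_2$ such that, for every positive integer $a$, the Leech equation \eqref{Leech} with
\[
G=G_0+a^{-1}G_1+a^{-2}G_2,\qquad K=K_0+a^{-1}K_1+a^{-2}K_2
\]
is solvable if and only if $a\notin\sE$. Moreover, for every $a$:
\begin{itemize}
\item[\textup{(i)}] $G$ has a right inverse in $H^\infty$;
\item[\textup{(ii)}] $GG^*=KK^*$ on the imaginary axis.
\end{itemize}
In particular, no algorithm decides solvability of the Leech equation for two-delay functions.
\end{thm}

By (i), the equation $GX=K$ always has bounded analytic solutions, and only the norm constraint is at issue. Item (ii) should be compared with the method of \cite{tH}. There a spectral factorization is used to enlarge $K$ until (ii) holds, after which the kernel \eqref{kernel} has finite rank. In Theorem \ref{T:main} this first step is not needed, and what remains is undecidable.

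We derive Theorem \ref{T:main} from a result on integral operators. A \emph{spline operator} on $L^2([0,1],\BC^m)$ is an operator
\begin{equation}\label{spline}
(Tv)(x)=Av(x)+\int_0^1k(x-y)v(y)\,dy,
\end{equation}
where $A$ is a matrix over $\BQ$ and $k$ is a continuous, piecewise polynomial matrix function on $[-1,1]$, with coefficients in $\BQ(\sqrt2)$ and finitely many knots, all in $\BZ[\sqrt2]$. Positivity of operators of the form \eqref{spline} is the condition that governs Krein's extension problem \cite{Kr}.

\begin{thm}\label{T:spline}
Let $\sE$ be a recursively enumerable set of positive integers. There exist selfadjoint spline operators $T_0,T_1,T_2$, acting on the same space, such that for every positive integer $a$
\[
T_0+a^{-1}T_1+a^{-2}T_2\ge0\quad\Longleftrightarrow\quad a\notin\sE .
\]
\end{thm}

Theorem \ref{T:spline} also settles the other basic metric constrained problems.

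\begin{cor}\label{C:other}
Each of the following problems is undecidable.
\begin{itemize}
\item[\textup{(i)}] \textup{(Toeplitz corona problem.)} Given a two-delay function $G$, is there an $H^\infty$-function $X$ with $GX=I$ and $\|X\|_\infty\le1$?
\item[\textup{(ii)}] \textup{(Nehari problem.)} Given a two-delay function $F$, is the infimum of $\|F-e^{-s}X\|_\infty$ over all $H^\infty$-functions $X$ at most $1$?
\item[\textup{(iii)}] \textup{(Finite horizon gain.)} Given a system
\[
\dot x(t)=\sum_h\big(A_hx(t-h)+B_hu(t-h)\big),\qquad y(t)=Cx(t)+Du(t),
\]
at rest for $t\le0$, with matrices over $\BQ(\sqrt2)$ and finitely many delays $h\ge0$ in $\BZ[\sqrt2]$, is the map $u\mapsto y$ a contraction on $L^2[0,1]$?
\end{itemize}
\end{cor}

The proof of Theorem \ref{T:spline} is a reduction from Hilbert's tenth problem, in three steps.
\begin{itemize}
\item[1.] Two incommensurate delays give Fourier multipliers on $L^2[0,1]$ that are concentrated on sparse sets of frequencies. A periodic multiplier, viewed in the antiperiodic basis, measures the distance to the nearest such frequency. From these distances we recover values of the norm form $|2d^2-y^2|$. They serve as the integer unknowns.
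\item[2.] On a still sparser set of frequencies the resulting operators are almost diagonal. A polynomial in them then tests a Diophantine equation.
\item[3.] Auxiliary variables turn this polynomial into a single spline operator, without affecting positivity.
\end{itemize}

The closest negative results we know of are NP-hardness theorems, for robust stability of delay systems \cite{TO} and for nonnegativity of exponential polynomials \cite{BDJB}. Richardson's undecidability theorem \cite{Ri} for inequalities in one real variable relies on nested expressions such as $\sin(x\sin x)$. These are not available here, and the Hilbert transform takes over their role. That two incommensurate scales can encode the integers is known in model theory \cite{Hi}. Step 3 is a variant of the linearization trick from operator algebras \cite{Pi}. The passage from \eqref{spline} to \eqref{kernel} is a form of the classical operator identity for difference kernels \cite{Sak}.

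Five sections follow this introduction. Section \ref{S:prelim} fixes notation and collects elementary facts. Step 1 is carried out in Section \ref{S:read}. Section \ref{S:spline} contains Step 2 and the proof of Theorem \ref{T:spline}. In Section \ref{S:main} we prove Theorem \ref{T:main} and Corollary \ref{C:other}, and comment on their scope. Step 3 is a general operator theoretic lemma and is placed in the final section.

\section{Preliminaries}\label{S:prelim}

We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$. The only result we need from logic is the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}: for each recursively enumerable set $\sE$ of positive integers there is a polynomial $D$ with integer coefficients such that, for all integers $a\ge1$,
\begin{equation}\label{DPRM}
a\in\sE\quad\Longleftrightarrow\quad D(a,u)=0\ \text{ for some integer vector }u .
\end{equation}

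For $n\in\BZ$ let $\theta(n)$ be the representative of $n\sqrt2$ modulo $1$ in $(-\frac12,\frac12)$, and put
\[
\tau_n=\tan\pi\theta(n),\qquad N(n)=|\theta(n)|\,\big|2\sqrt2\,n-\theta(n)\big| .
\]
The \emph{Pell numbers} $q_l$, $l\ge1$, are defined by $(1+\sqrt2)^l=y_l+q_l\sqrt2$ with $y_l,q_l\in\BZ$.

\begin{lem}\label{L:dio}
The following statements hold.
\begin{itemize}
\item[\textup{(i)}] If $d\ne0$, then $N(d)$ is a positive integer and $|\theta(d)|\ge1/(4|d|)$.
\item[\textup{(ii)}] The number $q_l$ has the parity of $l$, $\theta(q_l)=-(1-\sqrt2)^l$, and $|\theta(q_l)|\asymp1/q_l$. If $b$ is a positive integer with $b|\theta(q_l)|<\frac12$, then $N(bq_l)=b^2$.
\item[\textup{(iii)}] For $|\phi|\le\frac14$ and large $x$ there is an odd $n\in[x,x+\sqrt x]$ such that $\theta(n)=\phi+O(x^{-1/2})$, uniformly in $\phi$.
\end{itemize}
\end{lem}

\begin{proof}[\bf Proof.]
If $y$ is the integer nearest to $d\sqrt2$, then $N(d)=|2d^2-y^2|$. This gives (i). Item (ii) follows from $y_l-q_l\sqrt2=(1-\sqrt2)^l$, $|y_l^2-2q_l^2|=1$ and $q_{l+2}=2q_{l+1}+q_l$.

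For (iii), take $l$ odd with $q_l\asymp\sqrt x$ and $2q_l\le\sqrt x$. Since $2y_l$ and $q_l$ are coprime, the numbers $2iy_l/q_l$, $0\le i<q_l$, run through all multiples of $1/q_l$ modulo $1$. They differ from $2i\sqrt2$ by $O(1/q_l)$. Hence one of the first $q_l$ odd integers $n\ge x$ has the required property.
\end{proof}

Put $\sH=L^2[0,1]$ and $e_n(x)=e^{\pi inx}$. The $e_n$ with $n$ even form an orthonormal basis of $\sH$, and so do the $e_n$ with $n$ odd. The two bases are related by
\begin{equation}\label{Hilbert}
|\ip{e_n}{e_m}|=\frac{2}{\pi|n-m|}\qquad(n\text{ odd},\ m\text{ even}).
\end{equation}
For a bounded function $f$ on $\BZ$, let $f_\ev$ and $f_\od$ be the operators on $\sH$ that map $e_n$ to $f(n)e_n$ for all even $n$ and for all odd $n$, respectively.

Let $U(n)=e^{2\pi in\sqrt2}$, so that $i\tau_n=(U(n)-1)/(U(n)+1)$. A \emph{symbol} is a bounded real-valued function on $\BZ$ of the form $p/q$, where $p$ and $q$ are polynomials over $\BQ$ in $\pi in$, $U(n)$ and $U(n)^{-1}$, and $q$ has no zero on $\BZ$. The symbols form an algebra over $\BQ$. If $f$ is a symbol, we call $f_\ev$ and $f_\od$ \emph{multipliers}. Multipliers are selfadjoint.

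\begin{lem}\label{L:bern}
Let $p$ be a function on $\BZ$ with $p(0)\in\BQ$. Assume that on $\BZ\setminus\{0\}$ it is a rational linear combination of the functions $(\pi in)^{-j}U(n)^l$ with $j\ge2$ and $l\in\BZ$. Then $p_\ev$ and $p_\od$ are spline operators.
\end{lem}

\begin{proof}[\bf Proof.]
Put $k(x)=\sum_np(n)e^{\pi inx}$. This series converges absolutely, and $p_\ev$ and $p_\od$ are the convolution operators with kernels $\frac12(k(x)\pm k(x+1))$. With $B_j$ the Bernoulli polynomials,
\[
\sum_{n\ne0}(\pi in)^{-j}e^{\pi inx}=-\frac{2^j}{j!}B_j(x/2)\qquad(0\le x\le2).
\]
The left hand side is thus a $2$-periodic piecewise polynomial with rational coefficients and integer knots. The function $k$ is a rational linear combination of the constant $1$ and of translates of these functions by the numbers $2l\sqrt2$.
\end{proof}

\section{Reading integers from the diagonal of a multiplier}\label{S:read}

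Fix an integer $r\ge2$ and a power $L$ of $19$ with $L\ge19^{r+2}$. Put $L_j=L/19^j$ for $0\le j\le r$. Implied constants in this section may depend on $r$ and $L$. Define
\begin{gather*}
\rho(n)=\pi n\tau_n^L-1,\qquad \chi(n)=\frac1{1+(\pi n)^{18}\rho(n)^{40}},\\
f_j(n)=\frac1{1+(\pi n)^2\tau_n^{2L_j}},\qquad g_j(n)=\tau_n^2f_j(n)\qquad(1\le j\le r).
\end{gather*}
Since $L$ is odd, $\chi$, $f_j$ and $g_j$ are symbols. They are even functions of $n$ with values in $[0,1]$. Let
\[
S=\{n\text{ odd}:\ |\rho(n)|\le|n|^{-2/5}\}.
\]
Then $S=-S$, and
\begin{equation}\label{offS}
\chi(n)\le n^{-2}\qquad(n\text{ odd},\ n\notin S).
\end{equation}

With each odd $n$ we associate the positive numbers
\[
\eps=\tau_n^2,\qquad \mu_j=\ip{(f_j)_\ev e_n}{e_n},\qquad \nu_j=\ip{(g_j)_\ev e_n}{e_n}\qquad(1\le j\le r).
\]
By \eqref{Hilbert},
\[
\mu_j=\frac4{\pi^2}\sum_{m\text{ even}}\frac{f_j(m)}{(n-m)^2},\qquad
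\nu_j=\frac4{\pi^2}\sum_{m\text{ even}}\frac{g_j(m)}{(n-m)^2}.
\]
These quantities are even in $n$, so it suffices to study them for $n>0$. We also put $\eps_0=t_0=\eps$ and
\begin{equation}\label{tY}
\eps_j=\eps^{19^j},\qquad t_j=\frac{\nu_j}{\mu_j},\qquad Y_j=\frac{t_{j-1}}{\mu_j}\qquad(1\le j\le r).
\end{equation}
As $n\to\infty$ in $S$,
\begin{equation}\label{onS}
\tau_n=(\pi n)^{-1/L}\big(1+O(n^{-2/5})\big),\qquad \eps_j\asymp n^{-2/L_j}.
\end{equation}
Finally, let $m_0=n$, and for $1\le j\le r$ let $m_j$ be an element nearest to $n$ of the set
\[
\Sigma_j=\{m\text{ even}:\ \tau_m^2\le\eps_j^{1/2}\}.
\]
By Lemma \ref{L:dio}(i), distinct elements of $\Sigma_j$ are at least $\frac14\eps_j^{-1/4}$ apart.

\begin{lem}\label{L:nearest}
As $n\to\infty$ in $S$,
\begin{equation}\label{nearest}
\mu_j=\frac{4f_j(m_j)}{\pi^2(n-m_j)^2}+O(\eps_j^{1/2}),\qquad
\nu_j=\frac{4g_j(m_j)}{\pi^2(n-m_j)^2}+O(\eps_j^{3/2}).
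\end{equation}
\end{lem}

\begin{proof}[\bf Proof.]
The terms with $|m-n|>n/2$ contribute $O(1/n)$ to each sum, and $1/n=O(\eps_j^2)$ by \eqref{onS}. For $|m-n|\le n/2$ we have $(\pi m)^2\asymp\eps_j^{-L_j}$. Hence
\[
f_j(m)\asymp\big(1+(\tau_m^2/\eps_j)^{L_j}\big)^{-1},\qquad g_j(m)=O(\eps_j).
\]
If in addition $m\notin\Sigma_j$, then $\tau_m^2/\eps_j>\eps_j^{-1/2}$, so that $f_j(m)$ and $g_j(m)$ are both $O(\eps_j^{L_j/2})=O(1/n)$. The remaining terms have $m\in\Sigma_j$. By the spacing of $\Sigma_j$, the sum of $(n-m)^{-2}$ over $m\in\Sigma_j\setminus\{m_j\}$ is $O(\eps_j^{1/2})$. Now use $f_j(m)\le1$ and $g_j(m)=O(\eps_j)$.
\end{proof}

We call $n\in S$ \emph{regular} if
\[
Y_j\le\eps^{-1}\quad\text{and}\quad\eps^3\eps_j\le t_j\le\eps\,\eps_j\qquad(1\le j\le r).
\]
The next lemma shows that for regular $n$ each $Y_j$ is close to a fixed constant times a perfect square. The lemma after it shows that these squares can be prescribed independently.

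\begin{lem}\label{L:sound}
Put $d_j=m_{j-1}-m_j$. For large regular $n$ we have $d_j\neq0$ and
\[
Y_j=\frac{\pi^4}{32}\,N(d_j)^2\,\big(1+O(\eps)\big)\qquad(1\le j\le r).
\]
\end{lem}

\begin{proof}[\bf Proof.]
In this proof $x\simeq y$ means $x=y(1+O(\eps))$. For $1\le j\le r$ regularity gives $\eps_{j-1}^4\le t_{j-1}\le\eps_{j-1}$, and therefore
\[
\mu_j=t_{j-1}/Y_j\ge\eps_{j-1}^5,\qquad \nu_j=t_j\mu_j\ge\eps_{j-1}^8\eps_j .
\]
Since $\eps_j^{1/2}=\eps_{j-1}^{19/2}$, the error terms in \eqref{nearest} are $O(\eps\mu_j)$ and $O(\eps\nu_j)$. It follows that
\begin{equation}\label{close}
\tau_{m_j}^2\simeq t_j,\qquad n-m_j=O(\eps_{j-1}^{-5/2})=o(n).
\end{equation}
Then $(\pi m_j)^2\tau_{m_j}^{2L_j}=O((t_j/\eps_j)^{L_j})=O(\eps)$. Thus $f_j(m_j)\simeq1$, and
\begin{equation}\label{mu}
\mu_j\simeq\frac{4}{\pi^2(n-m_j)^2}.
\end{equation}

The first relation in \eqref{close} also holds for $j=0$, and $t_j/t_{j-1}\le\eps^{15}$. Hence $\theta(d_j)=\theta(m_{j-1})-\theta(m_j)$ satisfies
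\begin{equation}\label{phase}
\pi^2\theta(d_j)^2\simeq t_{j-1}.
\end{equation}
In particular $d_j\ne0$, and $1/|d_j|=O(\eps_{j-1}^{1/2})$ by Lemma \ref{L:dio}(i). For $j\ge2$, \eqref{close} now gives $(n-m_{j-1})/d_j=O(\eps_{j-2}^7)$, while $n-m_0=0$. So $n-m_j\simeq d_j$ for all $j$. By \eqref{mu} and \eqref{phase},
\[
Y_j\simeq\frac{\pi^4}{4}\,d_j^2\,\theta(d_j)^2 .
\]
Finally $\theta(d_j)/d_j=O(\eps)$, so that $N(d_j)^2\simeq8d_j^2\theta(d_j)^2$.
\end{proof}

\begin{lem}\label{L:complete}
Let $b_1=1$ and let $b_2,\dots,b_r$ be positive integers. There is a sequence of regular $n\to\infty$ along which
\[
Y_j\to\frac{\pi^4}{32}\,b_j^4,\qquad t_j\asymp\eps^2\eps_j\quad(1\le j\le r),\qquad \chi(n)=1+O(1/n).
\]
Here the implied constants may also depend on $b_2,\dots,b_r$.
\end{lem}

\begin{proof}[\bf Proof.]
Let $d_1$ tend to infinity through the odd Pell numbers. Put $\delta=\theta(d_1)>0$ and $\delta_j=\delta^{2+19^j}$ for $1\le j\le r$. By Lemma \ref{L:dio}(ii), for $2\le j\le r$ we can choose $d_j$ equal to $b_j$ times an even Pell number in such a way that
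\[
|\theta(d_j)|\asymp1/d_j\asymp\delta_{j-1},\qquad N(d_j)=b_j^2 .
\]
For $0\le j\le r$ put $\phi_j=\theta(d_{j+1})+\dots+\theta(d_r)+\delta_r$. Then $\phi_0/\delta\to1$, and $|\phi_j|\asymp\delta_j$ for $j\ge1$.

Define $x$ by $\pi x\tan^L(\pi\phi_0)=1$, so that $x\asymp\delta^{-L}$. By Lemma \ref{L:dio}(iii) there is an odd $n\in[x,x+\sqrt x]$ with $\theta(n)=\phi_0+O(x^{-1/2})$. Then
\[
\rho(n)=O(x^{-1/2}/\delta)=O(n^{-1/2+1/L}).
\]
Hence $n\in S$ eventually, $1-\chi(n)=O(n^{-2+40/L})=O(1/n)$, and $\eps\asymp\delta^2$.

Fix $j\ge1$ and consider the even integer $m=n-d_1-\dots-d_j$. We have $\theta(m)=\phi_j+O(x^{-1/2})$ and $x^{-1/2}=o(\delta_r)$. So $\tau_m^2\asymp\delta_j^2\asymp\eps^2\eps_j$, and $m\in\Sigma_j$. Moreover,
\[
n-m\asymp d_j=O(\eps_{j-1}^{-3/2})=o(\eps_j^{-1/4}).
\]
By the spacing of $\Sigma_j$, eventually $m=m_j$. Thus our $d_j$ are those of Lemma \ref{L:sound}. Also $f_j(m_j)\to1$. The main terms in \eqref{nearest} are therefore bounded below by constant multiples of $\eps_{j-1}^3$ and $\eps_{j-1}^5\eps_j$, and they dominate the error terms. We conclude that $t_j\asymp\eps^2\eps_j$ and $\mu_j\asymp d_j^{-2}\asymp t_{j-1}$. So $Y_j\asymp1$, and $n$ is eventually regular. Lemma \ref{L:sound} gives the limit of $Y_j$.
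\end{proof}

We now combine these lemmas with \eqref{DPRM}. If $P$ is a polynomial in the $2r+1$ variables $\eps,\mu_j,\nu_j$, then $P(n)$ denotes its value at the numbers associated with $n$.

\begin{prop}\label{P:poly}
Let $\sE$ be recursively enumerable. There exist integers $r,\gamma\ge2$ and a polynomial $P_c$ over $\BQ$ in $c,\eps,\mu_1,\dots,\mu_r,\nu_1,\dots,\nu_r$, of degree at most $2$ in $c$, such that the following holds for every power $L\ge19^{r+2}$ of $19$.
\begin{itemize}
\item[\textup{(i)}] There is an $n_0$ such that $P_{1/a}(n)\ge0$ for all positive integers $a\notin\sE$ and all $n\in S$ with $|n|\ge n_0$.
\item[\textup{(ii)}] For each $a\in\sE$ there is a sequence $n\to\infty$ in $S$ along which $\chi(n)=1+O(1/n)$ and $P_{1/a}(n)\le-\eps^{\gamma-1}$.
\end{itemize}
\end{prop}

\begin{proof}[\bf Proof.]
With $D$ as in \eqref{DPRM}, consider
\begin{equation}\label{sos}
D(u_0,u)^2+\big(2(1+u_0^2)(cu_0-1)\big)^2,\qquad c=1/a .
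\end{equation}
For an integer $u_0\ne a$ the second square is at least $1$. Indeed, if $u_0\le a/2$, then $|cu_0-1|\ge\frac12$. If $u_0>a/2$, then $|cu_0-1|\ge1/a$ and $2(1+u_0^2)>a$. So \eqref{sos} is at least $1$ at all integer points if $a\notin\sE$, and it has an integer zero if $a\in\sE$.

There is a linear form with integer coefficients that takes every integer value when its variables range over the fourth powers of positive integers. To see this, note that
\[
(b+3)^4-3(b+2)^4+3(b+1)^4-b^4=24b+36,
\]
and that sums of $24$ terms from $\{1^4,6^4\}$ meet every residue class modulo $24$. This gives a form that represents all large integers, and the difference of two copies of it represents all integers.

Substitute such a form, in new variables, for each of the unknowns in \eqref{sos}. We obtain a polynomial $Q_c(z_2,\dots,z_r)\ge0$, quadratic in $c$. This defines $r$. If $a\notin\sE$, then $Q_{1/a}\ge1$ on $\BZ^{r-1}$. If $a\in\sE$, then $Q_{1/a}(b_2^4,\dots,b_r^4)=0$ for some positive integers $b_j$.

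Let $\lambda$ be an integer larger than the degree of $Q_c$ in $z$, and put
\[
E_c=2Q_c\Big(\frac{Y_2}{Y_1},\dots,\frac{Y_r}{Y_1}\Big)+\frac{Y_1}{10}
+\sum_{j=1}^r\Big(\eps Y_j^\lambda+\frac{\eps^3\eps_j}{t_j}+\frac{t_j}{\eps\,\eps_j}\Big).
\]
All terms are nonnegative. By \eqref{tY}, $E_c$ is a Laurent polynomial in $\eps,\mu_j,\nu_j$. Choose a monomial $\Delta$ in these variables such that $P_c=\Delta\cdot(E_c-1)$ is a polynomial. Neither $\Delta$ nor $P_c$ depends on $L$.

To prove (i), let $n\in S$ be large and suppose that $P_c(n)<0$ for some $c\in[0,1]$. Then every term of $E_c$ is less than $1$. Hence $n$ is regular and Lemma \ref{L:sound} applies. Write $N_j=N(d_j)$. Since $Y_1<10$ and $4\pi^4/32>12$, we have $N_1=1$. Thus
\[
Y_j/Y_1=N_j^2(1+O(\eps)),\qquad N_j^2=O(\eps^{-1/\lambda}).
\]
As $Q_c$ has degree at most $\lambda-1$, it follows that
\[
Q_c(N_2^2,\dots,N_r^2)\le\tfrac12+O(\eps^{1/\lambda}),
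\]
uniformly in $c\in[0,1]$. The right hand side is less than $1$ for $n\ge n_0$, with $n_0$ independent of $c$. If $c=1/a$, this forces $a\in\sE$.

To prove (ii), let $a\in\sE$, choose $b_2,\dots,b_r$ as above, and take the sequence of Lemma \ref{L:complete}. Along it $E_{1/a}\to\pi^4/320<\frac12$. Furthermore $\mu_j\asymp t_{j-1}$ and $\nu_j\asymp t_{j-1}t_j$. Hence $\Delta\asymp\eps^{\gamma_0}$ for an integer $\gamma_0\ge0$ that depends on neither $L$ nor $a$. After finitely many terms of the sequence are discarded, (ii) holds with $\gamma=\gamma_0+2$.
\end{proof}

\section{Proof of Theorem \ref{T:spline}}\label{S:spline}

Let $r$, $\gamma$ and $P_c$ be as in Proposition \ref{P:poly}, and fix a power $L$ of $19$ with $L\ge19^{r+2}$ and $L\ge80\gamma$. In this section matrices and diagonal operators refer to the basis $\{e_n: n\text{ odd}\}$.

Put $\Lambda=\diag(|n|^{-1/40})$, and let $\sN$ be the set of operators $\Lambda R\Lambda$ with $R$ bounded on $\sH$. This set is closed under sums, products and adjoints, and under multiplication on either side by bounded diagonal operators.

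\begin{lem}\label{L:diag}
For every bounded function $f$ on $\BZ$, the operator $\chi_\od f_\ev\chi_\od$ differs from its diagonal part by an element of $\sN$.
\end{lem}

\begin{proof}[\bf Proof.]
We first show that $S$ is sparse. Let $n,n'\in S$ be large and distinct, with $n/2\le n'\le2n$, and put $d=|n-n'|$. By Lemma \ref{L:dio}(i) and \eqref{onS},
\[
\frac1{4d}\le|\theta(d)|\le|\tau_n-\tau_{n'}|=O\big(n^{-2/5}+d/n\big).
\]
So $d$ is at least a constant times $n^{2/5}$. It follows that $S\cap[x,2x]$ has $O(x^{3/5})$ elements. Together with \eqref{offS}, the spacing also gives
\[
\sigma(n):=\sum_{n'\text{ odd},\ n'\ne n}\frac{\chi(n')^2}{(n-n')^2}=O(n^{-4/5})\qquad(n\in S,\ n>0).
\]
For all odd $n$ we have $\sigma(n)=O(1)$.

By \eqref{Hilbert}, for distinct odd $n$ and $n'$,
\[
\ip{f_\ev e_{n'}}{e_n}=O\Big(\sum_{m\text{ even}}\frac1{|n-m|\,|n'-m|}\Big)=O\Big(\frac{\log|n-n'|}{|n-n'|}\Big).
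\]
Let $R$ be the off-diagonal part of the matrix of $\chi_\od f_\ev\chi_\od$, with the $(n,n')$ entry multiplied by $|nn'|^{1/40}$. In estimating its entries we may assume by symmetry that $|n'|\le n$. The square of its Hilbert--Schmidt norm is then at most a constant times
\[
\sum_{n>0\text{ odd}}n^{1/10}\log^2(2n)\,\chi(n)^2\sigma(n).
\]
The terms with $n\notin S$ have a finite sum by \eqref{offS}. The terms with $n\in S\cap[x,2x]$ contribute
\[
O\big(x^{3/5+1/10-4/5}\log^2x\big)=O\big(x^{-1/10}\log^2x\big),
\]
which is summable over $x=2,4,8,\dots$. Hence $R$ is bounded.
\end{proof}

\begin{prop}\label{P:B}
There exist selfadjoint operators $B_0,B_1,B_2$ on $\sH$, each a rational linear combination of products of multipliers, such that $B_0+a^{-1}B_1+a^{-2}B_2\ge0$ if and only if $a\notin\sE$.
\end{prop}

\begin{proof}[\bf Proof.]
If $|\tau_n|\ge1$, then $|\rho(n)|\ge|\tau_n|^L$, and so $\chi(n)\le|\tau_n|^{-40L}$. Hence $\chi\tau^2$ and $\chi\tau^{2\gamma}$ are bounded, and thus are symbols.

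Let $\ell\ge1$ be an upper bound for the degree of $P_c$ in the variables $\eps,\mu_j,\nu_j$. Make $P_c$ homogeneous of degree $\ell$ by means of an extra variable. Substitute $(\chi^2)_\od$ for the extra variable, and substitute
\[
(\chi^2\tau^2)_\od,\qquad\chi_\od(f_j)_\ev\chi_\od,\qquad\chi_\od(g_j)_\ev\chi_\od
\]
for $\eps$, $\mu_j$ and $\nu_j$, using any fixed order of the factors in each monomial. Let $Z_c$ be the real part of the resulting operator.

The diagonal entries of the substituted operators are $\chi^2$, $\chi^2\eps$, $\chi^2\mu_j$ and $\chi^2\nu_j$. By Lemma \ref{L:diag} and the closure properties of $\sN$, the difference
\[
Z_c-\diag\big(\chi(n)^{2\ell}P_c(n)\big)
\]
is a polynomial in $c$ with coefficients in $\sN$. It therefore lies between $-C\Lambda^2$ and $C\Lambda^2$, with $C$ independent of $c\in[0,1]$.

Let $\omega=1-\chi+\chi\tau^{2\gamma}$. For a positive integer $M$, chosen below, define
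\[
B(c)=Z_c+\Big(\omega+\frac{M}{1+\pi^2n^2}\Big)_\od,\qquad
\beta_c(n)=\chi(n)^{2\ell}P_c(n)+\omega(n)+\frac M{1+\pi^2n^2}.
\]
Then $B(c)=B_0+cB_1+c^2B_2$ with coefficients of the required form, and
\begin{equation}\label{sandwich}
\diag\big(\beta_c(n)-C|n|^{-1/20}\big)\le B(c)\le\diag\big(\beta_c(n)+C|n|^{-1/20}\big).
\end{equation}

On $S$ we have $\omega(n)\ge\min(1,\eps^\gamma)$ and $\eps^\gamma\asymp|n|^{-2\gamma/L}$, where $2\gamma/L\le1/40$. Off $S$ we have $\omega(n)\ge1-n^{-2}$. So for large odd $|n|$, $\omega(n)$ is at least a positive constant times $|n|^{-1/40}$. Furthermore, $\chi\eps$, $\mu_j$ and $\nu_j$ are bounded. Hence $\chi(n)^{2\ell}P_c(n)=O(\chi(n))$ uniformly in $c\in[0,1]$, and this is $O(n^{-2})$ off $S$.

By these estimates and Proposition \ref{P:poly}(i), there is an $n_1$ such that
\[
\chi(n)^{2\ell}P_{1/a}(n)+\omega(n)-C|n|^{-1/20}\ge0\qquad(|n|\ge n_1,\ a\notin\sE).
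\]
For $|n|<n_1$ the left hand side is bounded below independently of $a$. We can thus choose one $M$ for which the lower bound in \eqref{sandwich} is a positive operator whenever $c=1/a$ with $a\notin\sE$.

Now let $a\in\sE$. Along the sequence of Proposition \ref{P:poly}(ii) we eventually have
\begin{equation}\label{negative}
\beta_{1/a}(n)+Cn^{-1/20}\le-\tfrac12\eps^{\gamma-1}+\eps^\gamma+O(n^{-1/20})<0,
\end{equation}
because $\eps\to0$ and $n^{-1/20}=o(\eps^\gamma)$. By \eqref{sandwich}, $B(1/a)$ is not positive.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:spline}.]
Apply Lemma \ref{L:lin} to each of the operators $B_i$ of Proposition \ref{P:B}, with a separate vector $u_i$ of auxiliary variables for each. Extend the resulting spline operators by zero to operators $T_i$ acting on the vectors $\mathbf v=(v,u_0,u_1,u_2)$. For $c>0$ we then have
\[
\ip{(B_0+cB_1+c^2B_2)v}{v}=\inf_{u_0,u_1,u_2}\ip{(T_0+cT_1+c^2T_2)\mathbf v}{\mathbf v}.
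\]
Hence $T_0+cT_1+c^2T_2$ is positive if and only if $B_0+cB_1+c^2B_2$ is.
\end{proof}

\section{Proof of Theorem \ref{T:main} and Corollary \ref{C:other}}\label{S:main}

Let $T$ be a selfadjoint spline operator, written as in \eqref{spline}. Then $A=A^*$ and $k(-x)=k(x)^*$. Thus $T=W+W^*$, where
\[
(Wv)(x)=\tfrac12Av(x)+\int_0^xk(x-y)v(y)\,dy .
\]
Define
\[
\Phi(s)=\tfrac12A+\int_0^1k(x)e^{-sx}\,dx,\qquad
\Psi(s)=\tfrac12Ae^{-s}+\int_0^1k(x)^*e^{-s(1-x)}\,dx .
\]
These functions are entire and bounded on $\BC_+$. Integration by parts gives a finite sum
\begin{equation}\label{parts}
\Phi(s)=\tfrac12A+\sum_{j=1}^J\sum_hC_{jh}\,s^{-j}e^{-hs},
\end{equation}
with $h\in\BZ[\sqrt2]\cap[0,1]$ and matrices $C_{jh}$ over $\BQ(\sqrt2)$. There is a similar formula for $\Psi$. So $\Phi$ and $\Psi$ are two-delay functions.

\begin{lem}\label{L:kernel}
Let
\begin{equation}\label{GK}
G=\begin{bmatrix}I+\Phi&\ e^{-s}I-\Psi\end{bmatrix},\qquad
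K=\begin{bmatrix}I-\Phi&\ e^{-s}I+\Psi\end{bmatrix}.
\end{equation}
Then $GG^*=KK^*$ on the imaginary axis, and the kernel \eqref{kernel} is positive if and only if $T\ge0$.
\end{lem}

\begin{proof}[\bf Proof.]
Put $\varphi_w(x)=e^{-\overline wx}$ for $0\le x\le1$, and let $\xi,\eta\in\BC^m$. The substitution $t=x-y$ gives
\begin{align*}
(s+\overline w)\int_0^1\!\!\int_0^xk(x-y)e^{-\overline wy}e^{-sx}\,dy\,dx
&=\int_0^1k(t)e^{-st}\big(1-e^{-(s+\overline w)(1-t)}\big)\,dt\\
&=\int_0^1k(t)\big(e^{-st}-e^{-s}e^{-\overline w(1-t)}\big)\,dt .
\end{align*}
Adding the contribution of $\frac12A$, we find
\[
(s+\overline w)\ip{W\varphi_w\xi}{\varphi_s\eta}=\eta^*\big(\Phi(s)-e^{-s}\Psi(w)^*\big)\xi .
\]
On the other hand,
\[
G(s)G(w)^*-K(s)K(w)^*=2\big(\Phi(s)+\Phi(w)^*-e^{-s}\Psi(w)^*-\Psi(s)e^{-\overline w}\big).
\]
Hence, for all $s,w\in\BC$,
\[
\eta^*\big(G(s)G(w)^*-K(s)K(w)^*\big)\xi=2(s+\overline w)\ip{T\varphi_w\xi}{\varphi_s\eta}.
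\]
The first claim is the case where $s=w$ is imaginary. The second follows because the functions $\varphi_w\xi$ with $w\in\BC_+$ span a dense subspace of $L^2([0,1],\BC^m)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main}.]
Take $T=T_0+cT_1+c^2T_2$, with $T_0,T_1,T_2$ from Theorem \ref{T:spline}. After multiplying the three operators by one small positive rational number, we may assume that $\|\Phi\|_\infty\le\frac12$ for all $c\in[0,1]$. The functions \eqref{GK} are polynomials of degree at most $2$ in $c$ whose coefficients are two-delay functions. By Lemma \ref{L:kernel} and Leech's theorem, for $c=1/a$ the equation \eqref{Leech} is solvable if and only if $T\ge0$, that is, if and only if $a\notin\sE$. Item (i) holds because $I+\Phi$ is invertible in $H^\infty$, and item (ii) is part of Lemma \ref{L:kernel}. For the final statement, let $\sE$ be a set for which membership is undecidable.
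\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C:other}.]
Let $T$ be as in the preceding proof. For each problem we construct, effectively from $a$, an instance whose answer is affirmative if and only if $T\ge0$.

(i) Put $\Xi=e^{-s}I+\Psi$ and
\[
\widetilde G=\begin{bmatrix}I+\Phi&e^{-s}I-\Psi&\frac34\Xi\\[2pt]0&0&\frac54I\end{bmatrix},\qquad
\widetilde K=\begin{bmatrix}I-\Phi&\frac54\Xi\\[2pt]0&\frac34I\end{bmatrix}.
\]
Then $\widetilde G(s)\widetilde G(w)^*-\widetilde K(s)\widetilde K(w)^*$ is the direct sum of $G(s)G(w)^*-K(s)K(w)^*$ and $I$. So the Leech equation for $\widetilde G$ and $\widetilde K$ is solvable if and only if $T\ge0$. Since $\widetilde K$ is invertible in $H^\infty$, this equation is the Toeplitz corona problem for the two-delay function $\widetilde K^{-1}\widetilde G$.

(ii) Put $F=(I-\Phi)(I+\Phi)^{-1}$. By the matrix version of Sarason's theorem \cite{Sar,FF}, the infimum of $\|F-e^{-s}X\|_\infty$ equals the norm of the compression of multiplication by $F$ to $H^2\ominus e^{-s}H^2$. The Laplace transform identifies this space with $L^2([0,1],\BC^m)$. Compression to it is multiplicative on $H^\infty$ and takes $\Phi$ to $W$. The infimum therefore equals $\|(I-W)(I+W)^{-1}\|$. Since
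\[
\|(I+W)v\|^2-\|(I-W)v\|^2=2\ip{Tv}{v},
\]
it is at most $1$ if and only if $T\ge0$.

(iii) With the notation of \eqref{parts}, and with $x_{J+1}=0$, consider
\begin{gather*}
\dot x_j(t)=x_{j+1}(t)+\sum_hC_{jh}v(t-h)\qquad(1\le j\le J),\\
v=(I+\tfrac12A)^{-1}(u-x_1),\qquad y=2v-u .
\end{gather*}
Eliminating $v$ gives a system of the stated form. On $[0,1]$ we have $x_1=(W-\frac12A)v$. Hence $u=(I+W)v$ and $y=(I-W)v$, and the last step in the proof of (ii) applies.
\end{proof}

\begin{remark}
Multiplying $G$ and $K$ by a common nonzero scalar function does not change the solutions of \eqref{Leech}. Take a large power of $se^{-(1+\sqrt2)s}/(s+1)$ for this function. Then \eqref{parts} shows that the problem remains undecidable for data that are \emph{polynomials} in $1/(s+1)$, $e^{-s}$ and $e^{-\sqrt2s}$.
\end{remark}

\begin{remark}
If \eqref{Leech} is unsolvable, then the kernel \eqref{kernel} fails to be positive on some finite set of points with rational real and imaginary parts. For two-delay functions such a set can be found by a search. So the unsolvable instances can be listed, and by Theorem \ref{T:main} the problem is exactly as hard as the halting problem. It also follows that, if ZFC is consistent, some Leech equation with two-delay data has a solution although ZFC does not prove this. Otherwise a search through all proofs would list the solvable instances as well.
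\end{remark}

\begin{remark}
Our results concern exact solvability with the constraint $\|X\|_\infty\le1$, for matrix data of a large fixed size. They do not rule out numerical approximation of the smallest norm of a solution of $GX=K$. We make no claim about the constraint $\|X\|_\infty<1$, about commensurate delays, or about scalar kernels $k$ in \eqref{spline}.
\end{remark}

\section{Appendix}\label{S:appendix}

It remains to prove the linearization result used in Section \ref{S:spline}. The point of the lemma is that the auxiliary variables are removed by taking an infimum, so that positivity is preserved exactly.

\begin{lem}\label{L:lin}
Let $B$ be a selfadjoint operator on $\sH$ that is a rational linear combination of products of multipliers. Then there exist an integer $m$ and a selfadjoint spline operator $T$ on $\sH^m$ such that
\[
\ip{Bv}{v}=\inf_{u\in\sH^{m-1}}\ip{T(v,u)}{(v,u)}\qquad(v\in\sH).
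\]
\end{lem}

\begin{proof}[\bf Proof.]
We consider real-valued functions of finitely many variables $v_1,v_2,\dots\in\sH$. A \emph{spline form} is a finite sum of terms $\re\ip{Rv_i}{v_j}$, with $R$ a scalar spline operator. Adjoints and rational linear combinations of spline operators are spline operators. Hence each spline form is the quadratic form of a selfadjoint matrix spline operator.

Call a function \emph{representable} if it is the infimum of a spline form over some of its variables. Sums of representable functions are representable, as one sees by using separate auxiliary variables for each summand. Representability is also preserved by multiplication by positive rational numbers, by identifying two variables, by changing the sign of a variable, and by taking a further infimum whenever that infimum is finite.

By a \emph{form of length $l$} we mean a rational linear combination of terms $\re\ip{Vv_i}{v_j}$, where $V$ is a product of at most $l$ multipliers. The function $\ip{Bv}{v}$ is such a form. We show by induction on $l$ that all forms of length $l$ are representable. For $l=0$ they are spline forms. For the induction step it suffices, by the closure properties, to treat $\re\ip{Vv}{w}$ with $V$ a product of exactly $l$ multipliers.

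First let $l=2h\ge2$. Write $V=V_1^*V_2$, where $V_1$ and $V_2$ have $h$ factors each. Then
\[
2\re\ip{Vv}{w}=\|V_2v\|^2+\|V_1w\|^2+\inf_{u\in\sH}\big(\|u\|^2-2\re\ip{V_2v-V_1w}{u}\big).
\]
The two middle factors of $V_i^*V_i$ are equal, and the square of a multiplier is a multiplier. So the right hand side is the infimum of a form of length $l-1$, and the induction hypothesis applies.

For odd $l$ we need one more identity. Let $f$ be a symbol, and choose an integer $C\ge\sup|f|$. Write $C-f=p_0/q_0$ as in the definition of a symbol. Multiply $p_0$ and $q_0$ by $\overline{q_0}$, and then by the function that equals $(\pi n)^{-2N}$ for $n\ne0$ and $1$ for $n=0$. For large $N$ this gives
\[
C-f=p/q,\qquad p\ge0,\quad q>0,
\]
where $p$, $q$ and $pq$ satisfy the hypothesis of Lemma \ref{L:bern}. Fix a parity, and use the same letters for these functions and the associated operators. Then $p$ and $pq$ are spline operators, and $q$ has dense range. For $y,u\in\sH$,
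\[
\ip{pq\,u}{u}-2\re\ip{py}{u}=\ip{(C-f)(qu-y)}{qu-y}-\ip{(C-f)y}{y}.
\]
The first term on the right is nonnegative, and its infimum over $u$ is $0$. Thus
\begin{equation}\label{inf}
\ip{fy}{y}=C\|y\|^2+\inf_{u\in\sH}\big(\ip{pq\,u}{u}-2\re\ip{py}{u}\big).
\end{equation}

Now let $l=2h+1$. Write $V=V_1^*fV_2$, where $f$ is a multiplier and $V_1$ and $V_2$ have $h$ factors each. With $y_\pm=V_2v\pm V_1w$ we have
\[
4\re\ip{Vv}{w}=\ip{fy_+}{y_+}+\ip{(-f)y_-}{y_-}.
\]
Apply \eqref{inf} to $f$ and to $-f$. If $h=0$, the result is the infimum of a spline form. If $h\ge1$, it is the infimum of a form of length $\max(2h,h+1)=l-1$. This completes the induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKRS}
J.A. Ball, Yu.I. Karlovich, L. Rodman and I.M. Spitkovsky, Sarason interpolation and Toeplitz corona theorem for almost periodic matrix functions, \emph{Integral Equations Operator Theory} \textbf{32} (1998), 243--281.

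\bibitem{BT}
J.A. Ball and T.T. Trent, Unitary colligations, reproducing kernel Hilbert spaces, and Nevanlinna--Pick interpolation in several variables, \emph{J. Funct. Anal.} \textbf{157} (1998), 1--61.

\bibitem{BDJB}
P.C. Bell, J.-C. Delvenne, R.M. Jungers and V.D. Blondel, The continuous Skolem--Pisot problem, \emph{Theoret. Comput. Sci.} \textbf{411} (2010), 3625--3634.

\bibitem{FF}
C. Foias and A.E. Frazho, \emph{The Commutant Lifting Approach to Interpolation Problems}, Birkh\"auser, 1990.

\bibitem{FOT}
C. Foias, H. \"Ozbay and A. Tannenbaum, \emph{Robust Control of Infinite Dimensional Systems: Frequency Domain Methods}, Springer, 1996.

\bibitem{FTZ}
C. Foias, A. Tannenbaum and G. Zames, Weighted sensitivity minimization for delay systems, \emph{IEEE Trans. Automat. Control} \textbf{31} (1986), 763--766.

\bibitem{FHK1}
A.E. Frazho, S. ter Horst and M.A. Kaashoek, State space formulas for stable rational matrix solutions of a Leech problem, arXiv:1408.2143.

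\bibitem{FHK2}
A.E. Frazho, S. ter Horst and M.A. Kaashoek, State space formulas for a suboptimal rational Leech problem I: Maximum entropy solution, arXiv:1408.2144.

\bibitem{Hi}
P. Hieronymi, Defining the set of integers in expansions of the real field by a closed discrete set, \emph{Proc. Amer. Math. Soc.} \textbf{138} (2010), 2163--2168.

\bibitem{tH}
S. ter Horst, Rational matrix solutions to the Leech equation: The Ball--Trent approach revisited, arXiv:1301.5116.

\bibitem{Kr}
M.G. Krein, Sur le probl\`eme du prolongement des fonctions hermitiennes positives et continues, \emph{C. R. (Doklady) Acad. Sci. URSS} \textbf{26} (1940), 17--22.

\bibitem{Le}
R.B. Leech, Factorization of analytic functions and operator inequalities, \emph{Integral Equations Operator Theory} \textbf{78} (2014), 71--73.

\bibitem{Ma}
Yu.V. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{MM}
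G. Meinsma and L. Mirkin, $H^\infty$ control of systems with multiple I/O delays via decomposition to adobe problems, \emph{IEEE Trans. Automat. Control} \textbf{50} (2005), 199--211.

\bibitem{Pe}
M.M. Peet, A convex solution of the $H_\infty$-optimal controller synthesis problem for multi-delay systems, arXiv:1806.08071.

\bibitem{Pi}
G. Pisier, A simple proof of a theorem of Kirchberg and related results on $C^*$-norms, \emph{J. Operator Theory} \textbf{35} (1996), 317--335.

\bibitem{Ri}
D. Richardson, Some undecidable problems involving elementary functions of a real variable, \emph{J. Symbolic Logic} \textbf{33} (1968), 514--520.

\bibitem{Sak}
L.A. Sakhnovich, \emph{Integral Equations with Difference Kernels on Finite Intervals}, Birkh\"auser, 1996.

\bibitem{Sar}
D. Sarason, Generalized interpolation in $H^\infty$, \emph{Trans. Amer. Math. Soc.} \textbf{127} (1967), 179--203.

\bibitem{TO}
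O. Toker and H. \"Ozbay, Complexity issues in robust stability of linear delay-differential systems, \emph{Math. Control Signals Systems} \textbf{9} (1996), 386--400.

\bibitem{Tr}
T.T. Trent, A constructive proof of the Leech theorem for rational matrix functions, \emph{Integral Equations Operator Theory} \textbf{75} (2013), 39--48.

\end{thebibliography}

\end{document}
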